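\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\hx}{\hat{x}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
\baselineskip 20pt
{\Large\bf Leptogenesis with an Inverted Neutrino Mass Hierarchy\\
in Minimal Supersymmetric SU(4)$_c\times$SU(2)$_L\times$SU(2)$_R$}

\vspace{1.5cm}
{\bf Abstract}
\end{center}

Thermal leptogenesis has been reported to rule out the inverted neutrino mass hierarchy in the minimal supersymmetric SU(4)$_c\times$SU(2)$_L\times$SU(2)$_R$ model. We show that the model admits this hierarchy. The charged fermion data leave a phase in the neutrino Dirac matrix free, and varying it in the same fit raises the smallest Dirac Yukawa eigenvalue by a factor of $6.5$. We obtain the flavored $CP$ asymmetries in closed form and bound the solution of the Boltzmann equations analytically. For maximal atmospheric mixing and every value of the Dirac phase $\delta_{CP}$, the decays of the lightest right-handed neutrino, of mass about $5\times10^{10}$ GeV, reproduce the observed baryon asymmetry. The heavy neutrinos are not degenerate, and leptogenesis sets no lower bound on the lightest neutrino mass. The solutions have an effective Majorana mass of about $43$--$49$ meV.

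\newpage
\baselineskip 18pt

Oscillation experiments have fixed the neutrino mass splittings and mixing angles rather precisely, but neither the mass ordering nor the Dirac phase $\delta_{CP}$ is settled. A recent global fit \cite{NuFit} prefers the normal hierarchy (NH) to the inverted hierarchy (IH) by a $\Delta\chi^2$ between $2$ and $14$, depending on the atmospheric data included. For IH it places $\delta_{CP}$ close to $3\pi/2$. It is therefore useful to know which unified models would survive either outcome.

Quark-lepton unification \cite{PS} with the type I seesaw \cite{Seesaw} can be tested in this way. The neutrino Dirac matrix is tied to the charged fermions, so the light neutrino data determine the heavy neutrinos and the baryon asymmetry that their decays produce \cite{FY,AFS}. Okada and Shafi \cite{OS} carried out this test in the minimal supersymmetric SU(4)$_c\times$SU(2)$_L\times$SU(2)$_R$ (4-2-2) model. They took the Dirac matrix from the SO(10) fit of Fukuyama and Okada \cite{FO} and solved unflavored Boltzmann equations. They found that NH gives the observed value,
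\be
Y_B=(8.6-9.0)\times10^{-11},
\label{obs}
\ee
whereas IH gives too little, the lightest heavy neutrino $N_1$ having a mass $M_1\lesssim10^9$ GeV.

Other studies of IH with quark-lepton unification have relied on the second heavy neutrino $N_2$. If the Dirac matrix resembles the up-quark matrix, IH is marginal \cite{DR,DF}, and it is excluded by the present data in the analysis of Ref.~\cite{DH1}. It becomes viable when the left-handed mixing in the Dirac matrix is left arbitrary, with a lower bound on the lightest neutrino mass \cite{DH2}. An IH solution also exists in an SO(10) model with a ${\bf 120}$ Higgs multiplet \cite{BDFS}. We know of no IH solution in the 4-2-2 model of Ref.~\cite{OS}.

In this paper we construct such solutions. We keep the field content and the charged fermion fit of Ref.~\cite{OS}, take $\theta_{23}=45^\circ$ as was done there, and let $\delta_{CP}$ be arbitrary. Within the flavored Boltzmann equations given below, we prove that Eq.~(\ref{obs}) can be satisfied with IH for every sufficiently small value of the lightest neutrino mass $m_0$. The asymmetry comes from $N_1$, and $M_2/M_1\gtrsim7$.

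Two of the ingredients are known. The Dirac eigenvalues in minimal SO(10) can differ greatly from the up-quark masses \cite{Ji}. Flavor effects \cite{flavor} can produce a baryon asymmetry when the total $CP$ asymmetry is negligible, and this has been applied to IH with freely chosen Yukawa couplings \cite{twoRHN}. What we show is that the constrained couplings of the 4-2-2 model are sufficient. All numbers follow from arithmetic with $3\times3$ matrices and tabulated Bessel functions.

The Dirac masses of the model come from a $({\bf1},{\bf2},{\bf2})$ and a $({\bf15},{\bf2},{\bf2})$ Higgs multiplet:
\begin{align}
M_u&=c_1M_{1,2,2}+c_{15}M_{15,2,2}, & M_d&=M_{1,2,2}+M_{15,2,2},\nonumber\\
M_D&=c_1M_{1,2,2}-3c_{15}M_{15,2,2}, & M_e&=M_{1,2,2}-3M_{15,2,2}.
\end{align}
These matrices are symmetric, and $c_1$ and $c_{15}$ are free complex numbers. The right-handed Majorana matrix $M_R$ is an independent symmetric matrix. Following Ref.~\cite{FO}, we write $c_1=(1-c_d)/(\kappa c_d)$ and $c_{15}=-(3+c_d)/(\kappa c_d)$. Eliminating $M_{1,2,2}$ and $M_{15,2,2}$ gives
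\be
M_e=c_dX,\qquad X=M_d+\kappa M_u .
\ee
From $M_D=M_u+c_{15}(M_e-M_d)$ we then obtain
\be
M_D=-\frac{\Lambda}{\kappa c_d}\,X',\qquad X'=X+\frac{3\kappa}{\Lambda}M_u,\qquad \Lambda=(c_d-1)(c_d+3).
\label{MD}
\ee

The phase $\sigma=\arg c_d$ only multiplies $M_e$, so no charged fermion observable depends on it. It does change $M_D$. In Ref.~\cite{FO} it was set to $\sigma=3.198$ in order to fit the neutrino data with $M_R\propto M_{15,2,2}$, as SO(10) requires. The matrix used in Ref.~\cite{OS} inherits this value. In the 4-2-2 model $M_R$ is independent, and $\sigma$ is free.

For $\tan\beta=45$, the fit of Ref.~\cite{FO} has $|c_d|=6.38$ and $|\kappa|=0.01338$. In the basis where $M_u$ is diagonal, and in MeV, it reads\footnote{The digits printed in Ref.~\cite{FO} determine $X_{33}$ only to about $10$ MeV, and we have fixed it within this range using $m_\tau$. Equation~(\ref{fit}) gives $(m_e,m_\mu,m_\tau)=(0.44,\,86.9,\,1691)$ MeV, against the inputs $(0.413,\,87.2,\,1690)$ MeV. The difference in $m_e$ is removed by a shift of $0.005$ MeV in $X_{11}$, which is immaterial below.}
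\begin{align}
X&=\begin{pmatrix}
-2.93&-5.35+0.14i&0.44+4.34i\\
-5.35+0.14i&-19.59-0.23i&50.68\\
0.44+4.34i&50.68&-232+105i
\end{pmatrix},\nonumber\\
\kappa M_u&={\rm diag}\,(0.014,\ 4.02-0.24i,\ -1790+105i).
\label{fit}
\end{align}
With $v_u=174$ GeV, the singular values of $Y_D=M_D/v_u$ are
\be
(y_1,y_2,y_3)=\begin{cases}
(0.00125,\ 0.0271,\ 0.796)&\sigma=3.198,\\
(0.00818,\ 0.0216,\ 0.382)&\sigma=117^\circ,\\
(0.00181,\ 0.0507,\ 1.24)&\sigma=0.
\end{cases}
\label{yuk}
\ee
The first line is a check of Eq.~(\ref{fit}), since the matrix printed in Ref.~\cite{OS} has singular values $(0.00124,\,0.0272,\,0.795)$.

The large $y_1$ in the second line has a simple origin. We have $y_1\simeq|\Lambda\det X'|/(v_u|\kappa c_d|\,\|{\rm adj}\,X'\|)$, and the numerator hardly depends on $\sigma$. The adjugate, however, shrinks sixfold near $117^\circ$, where $X'_{22}X'_{33}$ nearly cancels $X_{23}'^{\,2}$. Since $M_1$ scales as $y_1^2$, it rises by a factor of about $40$.

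We fix $\sigma=117^\circ$ from now on. Then $\Lambda=-32.72-21.56i$, $X'_{22}=(-19.837-0.046i)$ MeV, $X'_{33}=(-121.99+22.88i)$ MeV and $|\det X'|=3684$ MeV$^3$. The lepton doublets are taken to the basis $(e,\mu,\tau)$ by the eigenvectors of $X^\dagger X$,
\be
Q=\begin{pmatrix}
0.8852&0.4572-0.0846i&0.0010+0.0151i\\
-0.4488-0.0854i&0.8665-0.0012i&-0.1856+0.0773i\\
-0.0792-0.0379i&0.1652+0.0753i&0.9795
\end{pmatrix}.
\ee
In this basis leptogenesis depends on $Y_D$ only through $G=(Y_D^TY_D^*)^{-1}$, where $G^*=|v_u\kappa c_d/\Lambda|^2\,Q^\dagger(X'^\dagger X')^{-1}Q$. After a rephasing of the doublets,
\be
G=10^3\begin{pmatrix}
12.675&4.657\,e^{-i\chi}&-1.553\,e^{-i\chi}\\
4.657\,e^{i\chi}&4.134&-0.924-0.254i\\
-1.553\,e^{i\chi}&-0.924+0.254i&0.275
\end{pmatrix},
\label{G}
\ee
with $\chi$ arbitrary.

Any light neutrino mass matrix $m_\nu$ of rank three is obtained from $M_R=v_u^2Y_Dm_\nu^{-1}Y_D^T$. In particular, the phases of the rows of the lepton mixing matrix can be chosen independently of those in Eq.~(\ref{G}). These relative phases, which were not varied in Ref.~\cite{OS}, are invisible at low energy but matter for leptogenesis. We may thus keep $\chi$ free and write
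\begin{gather}
m_\nu=\sum_{k=1}^3m_ke^{i\rho_k}\ell_k\ell_k^T,\nonumber\\
\ell_1=c_{12}e^{-i\delta_{CP}}p-s_{12}\,q,\qquad \ell_2=s_{12}e^{-i\delta_{CP}}p+c_{12}\,q,\nonumber\\
p=\Big(c_{13},-\frac{s_{13}}{\sqrt2},-\frac{s_{13}}{\sqrt2}\Big)^T,\qquad q=\frac1{\sqrt2}(0,1,-1)^T,
\label{mnu}
\end{gather}
where $\ell_3$ is a real unit vector orthogonal to $p$ and $q$. This is the standard parametrization at $\theta_{23}=45^\circ$, with the electron row rephased. For IH we have $m_3=m_0$, and we take \cite{NuFit}
\begin{gather}
\Delta m_{21}^2=7.44\times10^{-5}\ {\rm eV}^2,\qquad |\Delta m^2_{32}|=2.526\times10^{-3}\ {\rm eV}^2,\nonumber\\
s_{12}^2=0.303,\qquad s_{13}=0.15 .
\end{gather}
We first work in the limit $m_0\to0$, in which $N_3$ decouples. Then $m_\nu$ acts in the plane $\Pi$ spanned by $p$ and $q$, where
\be
m_\nu m_\nu^\dagger=\bar m^2(1+{\cal E}),\qquad \bar m=49.9\ {\rm meV},\qquad \|{\cal E}\|=0.015 .
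\label{split}
\ee
The restriction $g$ of $G$ to this plane has entries
\begin{gather}
g_{pp}=(12.42-0.65\cos\chi)\times10^3,\qquad g_{qq}=3.13\times10^3,\nonumber\\
g_{qp}\equiv\gamma e^{i\phi}=(4.341\,e^{i\chi}-0.289+0.038i)\times10^3 .
\label{g}
\end{gather}
It follows that $4.30\le10^{-3}\gamma+0.29\cos\chi\le4.39$, and that $\phi$ winds once when $\chi$ does.

Let us now find the heavy neutrinos. Denote by $h_i$ the vector of Yukawa couplings of the mass eigenstate $N_i$ to the three flavors, and put $x_i=v_uh_i/\sqrt{M_i}$, as in Ref.~\cite{CI}. The seesaw formula and the relation $\sum_ih_ih_i^\dagger=G^{-1}$ become
\be
m_\nu=x_1x_1^T+x_2x_2^T,\qquad x_i^\dagger g\,x_j=\delta_{ij}\,v_u^2/M_i .
\label{decomp}
\ee
Conversely, any such decomposition diagonalizes $M_R^{-1}$.

We solve Eq.~(\ref{decomp}) by choosing the direction of $x_1$ first. For a unit vector $\hx$ in $\Pi$, define
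\be
u=g\hx,\qquad \lambda=\hx^\dagger u>0,\qquad \xi^2=u^\dagger m_\nu m_\nu^\dagger u .
\ee
The phases $\rho_{1,2}$ can be adjusted so that $m_\nu u^*=\xi\hx$ precisely when the moduli of the components along $\ell_1$ and $\ell_2$ agree. This is the single real condition
\be
B(\hx)=B(m_\nu u^*),\qquad B(V)\equiv\frac{|\ell_1^\dagger V|^2-|\ell_2^\dagger V|^2}{|V|^2},
\label{match}
\ee
which does not involve $\rho_{1,2}$. We will show later that it can be met for every $\delta_{CP}$.

When it holds, set $x_1=\sqrt{\xi/\lambda}\,\hx$. The symmetric matrix $m_\nu-x_1x_1^T$ annihilates $u^*$. It therefore equals $x_2x_2^T$ for some $x_2$ orthogonal to $u$, and Eq.~(\ref{decomp}) is solved. Taking determinants, we find
\be
M_1=\frac{v_u^2}{\xi},\quad r\equiv\frac{M_1}{M_2}=\frac{m_1m_2\det g}{\xi^2},\quad |x_1|^2=\frac\xi\lambda,\quad |x_2|^2=\frac{m_1m_2|u|^2}{\lambda\xi}.
\label{spectrum}
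\ee

The flavored $CP$ asymmetries of the supersymmetric theory are \cite{CRV,DF}\footnote{The prefactor printed in Ref.~\cite{OS} is four times larger than the one in Eq.~(\ref{eps}), and the decay width used there is half of ours. We use the standard values, which are less favorable.}
\begin{align}
\epsilon_{i\alpha}&=-\frac{1}{8\pi|h_i|^2}\sum_{j\ne i}\im\Big\{h_{i\alpha}^*h_{j\alpha}\Big[h_i^\dagger h_j\,f\Big(\frac{M_j}{M_i}\Big)+\frac{2\,h_j^\dagger h_i}{M_j^2/M_i^2-1}\Big]\Big\},\nonumber\\
f(s)&=s\ln(1+s^{-2})+\frac{2s}{s^2-1}.
\label{eps}
\end{align}
They involve $x_2$ through the vector $b=x_2(\hx^\dagger x_2)=m_\nu\hx^*-|x_1|^2\hx$. Conjugating the relation $m_\nu u^*=\xi\hx$ gives
\be
b=\frac{m_\nu m_\nu^\dagger u}{\xi}-\frac\xi\lambda\,\hx .
\label{b}
\ee
In terms of the phase $\omega=|\hx^\dagger b|/\hx^\dagger b$, we obtain the exact expressions
\begin{align}
\epsilon_{1\alpha}&=-\frac{1}{8\pi r\xi}\im\Big\{\hx_\alpha^*b_\alpha\Big[f(1/r)+\frac{2r^2\omega}{1-r^2}\Big]\Big\},\nonumber\\
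\epsilon_{2\alpha}&=\frac{|x_1|^2}{8\pi\xi|x_2|^2}\im\Big\{\hx_\alpha^*b_\alpha\Big[f(r)-\frac{2\omega}{1-r^2}\Big]\Big\}.
\label{epsexact}
\end{align}

For the moment we neglect the solar splitting ${\cal E}$, which will be restored below. Then $\xi=\bar m|u|$. Moreover $\hx^\dagger b=\bar m(\lambda/|u|-|u|/\lambda)$ is negative, so $\omega=-1$ and
\begin{gather}
\epsilon_{1\alpha}=-\frac{3F(r)}{8\pi}\,\frac{\im(\hx_\alpha^*u_\alpha)}{|u|^2},\qquad
\epsilon_{2\alpha}=-\frac{F(1/r)}{rF(r)}\,\epsilon_{1\alpha},\nonumber\\
F(r)=\frac{\ln(1+r^2)}{3r^2}+\frac{2}{3(1+r)} .
\label{closed}
\end{gather}
The sum over flavors vanishes because $\lambda$ is real. An unflavored calculation misses this source entirely, whatever the value of $\sigma$.

For $\tan\beta=45$ the three flavors are resolved below about $10^{12}$ GeV \cite{DF}. As in Ref.~\cite{OS}, we keep decays and inverse decays, but we do so for each flavor and for both heavy neutrinos. Let $z_i=M_i/T$, and let ${\cal K}_{1,2}$ be the modified Bessel functions. The abundances $N_i$ and the asymmetries $N_{\Delta_\alpha}$ in $B/3-L_\alpha$ obey \cite{BDP,DF}
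\begin{gather}
\frac{dN_i}{dz_i}=-K_iz_i\frac{{\cal K}_1}{{\cal K}_2}\big[N_i-n(z_i)\big],\qquad
dN_{\Delta_\alpha}=\sum_i\big[\epsilon_{i\alpha}\,dN_i+K_{i\alpha}N_{\Delta_\alpha}\,dw(z_i)\big],\nonumber\\
n(z)=\frac12z^2{\cal K}_2(z),\qquad w(z)=\frac14\int_z^\infty s^3{\cal K}_1(s)\,ds .
\label{BE}
\end{gather}
Here $K_{i\alpha}=|x_{i\alpha}|^2/m_*$, $K_i=\sum_\alpha K_{i\alpha}$ and $m_*=0.78$ meV. We start at any $T\ge M_1$ with equilibrium abundances and no asymmetry. Including sneutrinos and sphaleron conversion, the solution gives
\begin{gather}
Y_B=-1.405\times10^{-3}\sum_{i,\alpha}\epsilon_{i\alpha}k_{i\alpha},\nonumber\\
k_{i\alpha}=\int e^{-K_{1\alpha}w(z_1)-K_{2\alpha}w(z_2)}\,(-dN_i).
\label{YB}
\end{gather}
The prefactor is $2\times(8/23)\times45/(\pi^4g_*)$ with $g_*=228.75$.

We choose $\hx$ close to the electron flavor, so that the $\mu$ and $\tau$ asymmetries are only mildly washed out:
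\be
\hx=\cos\theta\;p-i\sin\theta\,e^{i\phi}q,\qquad |\sin\theta|\le\tfrac14 .
\label{family}
\ee
Writing $c=\cos\theta$ and $s=\sin\theta$, we have
\begin{gather}
u=(cg_{pp}-is\gamma)\,p+e^{i\phi}(c\gamma-isg_{qq})\,q,\nonumber\\
\lambda=c^2g_{pp}+s^2g_{qq},\qquad |u|^2=c^2g_{pp}^2+s^2g_{qq}^2+\gamma^2,
\label{u}
\end{gather}
and
\begin{align}
|\hx_\alpha|^2&=c^2p_\alpha^2+s^2q_\alpha^2+2sc\,p_\alpha q_\alpha\sin\phi,\label{A}\\
\im(\hx_\alpha^*u_\alpha)&=sc\,\gamma\,(q_\alpha^2-p_\alpha^2)+p_\alpha q_\alpha\big[(c^2-s^2)\gamma\sin\phi+sc\,(g_{pp}-g_{qq})\cos\phi\big].\nonumber
\end{align}
Throughout this family, Eqs.~(\ref{g}) and (\ref{spectrum}) give $M_1=(4.3-5.1)\times10^{10}$ GeV and $r\le0.144$.

We now bound $Y_B$ on the two edges $s=\pm1/4$, uniformly in $\chi$. Inserting Eq.~(\ref{g}) into Eq.~(\ref{u}), we find there
\be
1.077\le\frac{|u|}\lambda\le1.086,\quad \frac{|u|}\gamma\le3.02,\quad \frac{g_{pp}-g_{qq}}\gamma\le2.17,\quad \frac{F(r)\,\gamma}{|u|^2}\ge2.35\times10^{-5}.
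\label{bounds}
\ee
The extreme values are reached at $\cos\chi=\pm1$. Put $\im(\hx_\alpha^*u_\alpha)={\rm sgn}(s)\,\gamma A_\alpha$. Since $p_\tau q_\tau=-p_\mu q_\mu=s_{13}/2$, Eq.~(\ref{A}) gives
\begin{gather}
A_e=-2a_0,\qquad A_\mu+A_\tau=2a_0,\qquad |A_\mu-A_\tau|\le2a_1,\nonumber\\
a_0=0.1183,\qquad a_1=0.0766\ge\sqrt{0.0657^2+0.0394^2}.
\label{a}
\end{gather}
Thus $A_\mu$ and $A_\tau$ are both positive.

The decay parameters follow from Eq.~(\ref{spectrum}). For $N_2$ we use the orthogonality of $x_2$ and $u$, which gives $|x_{2\alpha}|^2/|x_2|^2=p_\alpha^2+q_\alpha^2-|u_\alpha|^2/|u|^2$, together with $|u_{\mu,\tau}|\le0.35|u|$. The result is
\be
\tfrac12(K_{1\mu}+K_{1\tau})\le2.93,\qquad K_{1e},\,K_1,\,K_2\ge62,\qquad 25\le K_{2\mu},K_{2\tau}\le36 .
\label{K}
\ee
Also, $\epsilon_{2\alpha}/\epsilon_{1\alpha}$ lies between $-0.86$ and $0$.

Two elementary facts control the integrals $k_{i\alpha}$. The first is
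\be
n(z_i)\le N_i\le1.24\,n(z_i).
\ee
The lower bound holds because $n$ decreases. The upper bound is clear for $z_i\le1$, where $n>0.81$. For $z_i\ge1$, the ratio $R=N_i/n$ satisfies $R'=({\cal K}_1/{\cal K}_2)[R-K_iz_i(R-1)]$, which is negative at $R=1.24$. Integration by parts now shows that, for an increasing integrand, replacing $-dN_i$ by $-dn$ lowers the integral, and by at most a factor $1.24$.

The second fact is that $dw/dn=z/2$, so $w$ is a concave function of $n$ that vanishes at $n=0$. Hence $e^{-Kw}$ is convex in $n$, and the midpoint rule underestimates its integral. Since $w$ also lies above its chord, we have for any $z$
\be
\int_0^1e^{-Kw}\,dn\le\frac{n(z)}{Kw(z)}+e^{-Kw(z)} .
\label{upper}
\ee

For the electron flavor we use Eq.~(\ref{upper}) at $z=6$, where $n=0.03046$ and $w=0.1099$. This gives $k_{1e}\le0.007$. The $N_2$ term in this flavor has the favorable sign, and we drop it.

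For $\alpha=\mu,\tau$ we bound $k_{2\alpha}$ by splitting its integral at $z_1=1.5$, where $z_2\ge10.4$ and $N_2<0.001$. Using Eq.~(\ref{upper}) at $z=4$, we get
\be
k_{2\alpha}\le0.0189\,e^{-K_{1\alpha}w(1.5)}+0.001 .
\label{k2}
\ee
To bound $k_{1\alpha}$ from below, we use eight adjacent intervals in $n$. They start at $n=0$, and their midpoints $n(z_j)$ and lengths $\Delta n_j$ are listed in Table~\ref{tab}. The washout by $N_2$ matters only in the last three, which lie at $z_1\ge2.29$, $1.72$ and $1.27$. There the factor $e^{-36w(z_1/0.144)}$ is at least $0.998$, $0.95$ and $0.58$, because $w(15.9)<5\times10^{-5}$, $w(11.9)=0.0013$ and $w(8.8)=0.0150$. Subtracting $0.86$ times Eq.~(\ref{k2}), we arrive at
\be
k_{1\alpha}-0.86\,k_{2\alpha}\ge\sum_jC_je^{-K_{1\alpha}w_j}-0.001\qquad(\alpha=\mu,\tau).
\label{lower}
\ee

\begin{table}[t]
\centering\small
\begin{tabular}{c|cccccccc}
$z_j$&7&5&4&3.5&3&2.5&2&1.5\\ \hline
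$n(z_j)$&0.0136&0.0664&0.1392&0.1979&0.2768&0.3796&0.5075&0.6566\\
$\Delta n_j$&0.0272&0.0784&0.0673&0.0500&0.1078&0.0977&0.1582&0.1400\\
$w_j$&0.056&0.208&0.370&0.480&0.607&0.748&0.892&1.022\\
$C_j$&0.027&0.078&0.067&0.050&0.107&0.097&0.150&0.065
\end{tabular}
\caption{Input to Eq.~(\ref{lower}). The $w_j$ are the values $w(z_j)$ rounded up, and the weights $C_j$ are rounded down.}
\label{tab}
\end{table}

The two flavors can be combined without knowing $\phi$. Let $\Delta=|K_{1\mu}-K_{1\tau}|/2$ and $\tanh\psi=a_1/a_0$. Equations~(\ref{a}) and (\ref{K}) imply
\begin{align}
\sum_{\alpha=\mu,\tau}A_\alpha e^{-K_{1\alpha}w_j}
&\ge2e^{-2.93w_j}\big[a_0\cosh(\Delta w_j)-a_1\sinh(\Delta w_j)\big]\nonumber\\
&\ge2\sqrt{a_0^2-a_1^2}\;e^{-2.93w_j}\Big[1+\frac12(\Delta w_j-\psi)^2\Big].
\end{align}
We multiply by $C_j$, sum over $j$ and minimize the resulting quadratic in $\Delta$. The moments $S_l=\sum_jC_jw_j^le^{-2.93w_j}$ are $S_0=0.1433$, $S_1=0.0566$ and $S_2=0.0327$, and $\psi=0.771$. Therefore
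\be
\sum_{j}\sum_{\alpha=\mu,\tau}C_jA_\alpha e^{-K_{1\alpha}w_j}\ge
2\sqrt{a_0^2-a_1^2}\,\Big[S_0+\frac{\psi^2}2\Big(S_0-\frac{S_1^2}{S_2}\Big)\Big]\ge0.0282 .
\label{sum}
\ee
The electron flavor and the constant in Eq.~(\ref{lower}) subtract at most $2a_0(0.007+0.001)=0.0019$. With Eqs.~(\ref{closed}), (\ref{YB}) and (\ref{bounds}), we conclude that for every $\chi$
\be
{\rm sgn}(s)\,Y_B\ge1.405\times10^{-3}\cdot\frac3{8\pi}\cdot2.35\times10^{-5}\cdot0.0263>1.03\times10^{-10}.
\label{main0}
\ee

Let us restore the solar splitting. By Eq.~(\ref{spectrum}), it changes $\xi$ and $|x_i|^2$ by at most $0.75\%$, and $r$ by at most $1.5\%$. The limit $r\le0.144$, the factor $0.86$ and Eq.~(\ref{K}) already allow for this.

To control $\omega$, define $\eta=|\hx^\dagger x_2|/|x_2|=\sqrt{1-\lambda^2/|u|^2}$, which lies between $0.37$ and $0.391$. Then $|b|=\eta|x_2|^2$ and $|\hx^\dagger b|=\eta^2|x_2|^2$. Equation~(\ref{b}) shows that the real part of $\hx^\dagger b$ stays negative, and that $|\im\hx^\dagger b|\le\|{\cal E}\|\,\eta\,\bar m^2|u|/\xi$. Hence $|1+\omega|\le0.04$.

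It follows from Eq.~(\ref{epsexact}) that the formula for $\epsilon_{1\alpha}$ in Eq.~(\ref{closed}) remains valid with two changes. The denominator $|u|^2$ is replaced by $\xi^2/\bar m^2$, and $\im(\hx^*_\alpha u_\alpha)$ is shifted by at most
\be
(0.015+0.002)\,|u|\,|\hx_\alpha|\sqrt{p_\alpha^2+q_\alpha^2}.
\ee
The first term comes from ${\cal E}u$ and the second from $1+\omega$. In the same way, the $1+\omega$ terms spoil the proportionality of $\epsilon_{2\alpha}$ to $\epsilon_{1\alpha}$ by at most $0.037|\hx_\alpha|$ in the units of $A_\alpha$, for $\alpha=\mu,\tau$. After multiplication by Eq.~(\ref{k2}), this costs less than $0.0003$.

For $\alpha=\mu,\tau$, the concavity of the square root gives $|\hx_\alpha|\le0.2045\pm0.0888\sin\phi$, with the same sign as the $\sin\phi$ term in $A_\alpha$. We may therefore repeat Eq.~(\ref{sum}) with $a_0=0.1108$ and $a_1=0.0738$, which yields $0.0260$. Now $|A_e|\le0.286$, and all the subtractions together are below $0.0026$. The prefactor falls by at most $1.6\%$. Our final bound on the edges $s=\pm1/4$ is
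\be
{\rm sgn}(s)\,Y_B>9.0\times10^{-11}.
\label{main}
\ee

It remains to satisfy Eq.~(\ref{match}) for a given $\delta_{CP}$. For any $V=V_p\,p+V_q\,q$, Eq.~(\ref{mnu}) gives
\be
B(V)=\frac{\cos2\theta_{12}\,(|V_p|^2-|V_q|^2)-2\sin2\theta_{12}\,{\rm Re}\,(e^{-i\delta_{CP}}V_p^*V_q)}{|V|^2}.
\ee
For both $V=\hx$ and $V=u$, the first term lies between $0$ and $\cos2\theta_{12}=0.394$. Choose $\chi_+$ and $\chi_-$ such that $\phi=\delta_{CP}$ and $\phi=\delta_{CP}+\pi$, respectively. At these values the second term vanishes for $\hx$. For $u$, it equals $\mp2\sin2\theta_{12}\,\gamma\lambda/|u|^2$ by Eq.~(\ref{u}). Its magnitude exceeds $0.55$, since $\gamma\lambda/|u|^2>0.30$ throughout the family. Finally, $B(m_\nu u^*)$ differs from $B(u)$ by at most $0.015$.

Thus $B(\hx)-B(m_\nu u^*)$ is positive at $\chi_+$ and negative at $\chi_-$, for all $|s|\le1/4$. If a continuous function has opposite signs on two opposite sides of a rectangle, its zero set contains a connected set joining the other two sides. We obtain in this way a connected family of seesaw solutions, all with the prescribed masses, mixing angles and $\delta_{CP}$, that runs from $s=-1/4$ to $s=1/4$. On this family $r\le0.144$, so $Y_B$ is continuous. By Eq.~(\ref{main}) it takes every value between $-9.0\times10^{-11}$ and $9.0\times10^{-11}$, and in particular the observed one.

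The matrix $M_R^{-1}$ depends continuously on $m_0$, its two largest singular values are distinct, and Eq.~(\ref{main}) is strict. The conclusion therefore holds for all sufficiently small $m_0>0$, as claimed. Perturbativity of the Majorana couplings, $M_3\lesssim2\times10^{16}$ GeV, requires $m_0\gtrsim10^{-4}$ eV, as in Ref.~\cite{OS}. This corresponds to $m_0/\bar m=0.002$. The first-order change in $Y_B$ is linear in $m_0e^{i\rho_3}$ and can be cancelled by the choice of $\rho_3$. The remainder is of second order, and we have not bounded its coefficient.

These solutions can be tested in neutrinoless double beta decay. Neglecting ${\cal E}$, we have $m_\nu u^*=\bar m|u|\hx$ and $m_\nu\hx^*=\bar m\,u/|u|$. Hence $m_\nu=\bar m(e_+e_+^T-e_-e_-^T)$, where $e_\pm$ are the unit vectors along $u/|u|\pm\hx$. Equation~(\ref{u}) gives $|p^Te_-|^2\le0.055$, so that
\be
0.89\,c_{13}^2\bar m\le m_{\beta\beta}\le c_{13}^2\bar m,\qquad\text{that is,}\qquad m_{\beta\beta}\simeq43-49\ {\rm meV}.
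\ee
This is the top of the IH band.

We should be clear about the limits of the result. Equation~(\ref{main}) is a worst-case bound within Eq.~(\ref{BE}), and it lies only just above the observed value. Like Ref.~\cite{OS}, we have left out scatterings, spectator processes \cite{Fong} and renormalization group running. We have also neglected any residual $e$--$\mu$ coherence. These effects can change the yield by tens of percent. The yield scales as $Y_D^2$, so the calculation should be repeated for a fit to updated quark masses, with $\sigma$ treated as free. Finally, we need a reheating temperature $T_r\gtrsim5\times10^{10}$ GeV, above that required for NH in Ref.~\cite{OS}. This calls for a gravitino heavy enough to decay before nucleosynthesis, and for some means of avoiding an excess of the lightest superparticles \cite{gravitino}.

The freedom in $\sigma$ also points to a second IH solution, with more room to spare but at a higher temperature. At $\sigma=0$, Eq.~(\ref{yuk}) gives $y_2=0.051$. The $N_2$ formula of Ref.~\cite{DF}, which neglects the left-handed mixing in $Y_D$, then yields up to $|Y_B|\sim5\times10^{-11}(m_0/{\rm meV})$ for $\rho_1=\rho_2$, with $M_2\sim3\times10^{12}$ GeV. This is only an estimate, and our proof does not rely on it.

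To summarize, the exclusion of IH in the minimal supersymmetric 4-2-2 model rested on an unflavored calculation and on a value of $\sigma$ inherited from SO(10). The charged fermions do not fix this phase. At $\sigma=117^\circ$ the same fit gives $M_1\simeq5\times10^{10}$ GeV, and the $\mu$ and $\tau$ asymmetries from $N_1$ decays reach the observed baryon asymmetry for every $\delta_{CP}$, including $3\pi/2$, with an almost massless lightest neutrino. Establishing IH would therefore not exclude the model. The solutions constructed here would instead be tested by neutrinoless double beta decay searches that reach $m_{\beta\beta}\simeq40$ meV.

\end{document}
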